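\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{warning}[thm]{Warning}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\W}{\mathbb W}
\newcommand{\Wr}{\mathbb W^{\mathrm{rat}}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
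\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ltr}{\mathrm{ltr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\dett}{\mathrm{d\acute et}}
\newcommand{\Ztr}{\Z_{\tr}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\SmlSm}{\mathbf{SmlSm}}
\newcommand{\Shv}{\mathbf{Shv}}
\newcommand{\RSC}{\mathbf{RSC}_{\le1}}
\newcommand{\logDM}{\mathbf{log}\mathcal{DM}^{\mathrm{eff}}}
\newcommand{\LAlb}{L\mathrm{Alb}^{\log}}
\newcommand{\bcube}{\overline{\square}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Ind}{Ind}
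\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gh}{gh}

\title{Integral log Albanese sheaves over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a derived Albanese functor on effective log motives with integral coefficients, over any field. It is pro-left adjoint to a full embedding of the unbounded derived category of $1$-reciprocity sheaves, whose image is generated by $\Ga$ and the motives of projective curves. This removes the two hypotheses, characteristic zero and rational coefficients, from a theorem of Binda, Merici and Saito. The main step is a Rosenlicht--Serre theorem in all cohomological degrees. Over an algebraically closed field we compute the higher Albanese groups of every smooth log smooth scheme.
\end{abstract}

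\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth affine curve over a field $k$. By a theorem of Rosenlicht and Serre \cite{Serre}, a morphism from $X$ to a commutative algebraic group $G$ factors through one of the generalized Jacobians $J_\m$ of $X$. In higher dimension this role is played by generalized Albanese varieties. In a letter of 1960 \cite{GS}, Grothendieck sketched a complex of pro-algebraic groups which should represent, in the same way, the whole cohomology of a smooth variety with coefficients in $G$.

For semi-abelian $G$, such a complex comes from the theory of motives. Following Voevodsky and Orgogozo \cite{Org}, Barbieri-Viale and Kahn \cite{BVK} embedded the derived category of Deligne $1$-motives over a perfect field into \'etale motives, after inverting the exponential characteristic. With rational coefficients the embedding has a left adjoint, which Ayoub and Barbieri-Viale \cite{ABV} extended to all effective motives. Unipotent groups are $\A^1$-contractible and play no role there. Binda, Merici and Saito recovered them by means of the log motives of Binda, Park and \O stv\ae r \cite{BPO}. Their main result \cite[Theorem 1.2]{BMS} says that, \emph{in characteristic zero and with rational coefficients}, the derived category of $1$-reciprocity sheaves embeds fully faithfully into $\logDM(k,\Q)$, and that the embedding has a pro-left adjoint.

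The two hypotheses are linked, since rational coefficients kill every unipotent group in positive characteristic. Moreover, the proof in \cite{BMS} computes extensions of group schemes after forgetting transfers, by means of \cite{AHPL}. This cannot work integrally: Breen \cite{Breen1,Breen2} found higher extensions of abelian sheaves in characteristic $p$ which do not come from group schemes.

Our goal is to remove both hypotheses. We also allow imperfect fields, and we do not use resolution of singularities. Let $\cG$ be the category of smooth commutative $k$-group schemes $G$ such that $\pi_0(G)(\bar k)$ is finitely generated. The category $\RSC=\RSC(k,\Z)$ of \emph{$1$-reciprocity sheaves} is the closure of $\cG$ under colimits in the category $\Shv^{\tr}$ of \'etale sheaves with transfers. It is a Grothendieck abelian category. Let $\logDM_\dett(k,\Z)$ be the stable $\infty$-category of effective log motives for the dividing \'etale topology, and consider
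\[
\iota\colon \cD(\RSC)\longrightarrow\cD(\Shv^{\tr})\xrightarrow{\ L_{\bcube}\,\omega^\sharp\ }\logDM_\dett(k,\Z).
\]
Here $L_{\bcube}\,\omega^\sharp$ is the colimit-preserving functor which sends $\Ztr(Y)$ to the motive $M(Y)$ of $Y$ with the trivial log structure.

\begin{thm}[see Section \ref{sec:derived}]\label{thm:main}
Let $k$ be any field.
\begin{enumerate}
\item The functor $\iota$ is fully faithful. Its essential image is the localizing subcategory generated by $\iota\Ga$ and the motives of smooth projective curves.
\item The functor $\iota$ has a pro-left adjoint
\[
\LAlb\colon\logDM_\dett(k,\Z)\longrightarrow\Pro\cD(\RSC),
\]
and $\LAlb\circ\iota$ is the constant pro-object functor. For $Y$ smooth and $E\in\cD(\RSC)$ we have $\RHom(\LAlb M(Y),E)\simeq R\Gamma_\et(Y,E)$.
\item In characteristic zero and with rational coefficients, these are the functors of \cite[Theorem 1.2]{BMS}.
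\end{enumerate}
\end{thm}

The category $\logDM_\dett(k,\Z)$ is a localization of its dividing Nisnevich counterpart, so $\cD(\RSC)$ also embeds into the latter, again with a pro-left adjoint. The existence of the pro-left adjoint is formal. The content of the theorem is the full faithfulness and the description of the image. Both rest on the study of curves, where we obtain the following derived form of the Rosenlicht--Serre theorem.

\begin{thm}[see Section \ref{sec:ext}]\label{thm:RS}
Let $X$ be a smooth affine curve over any field, and let $E\in\cD(\Shv^{\tr})$ be a complex whose cohomology sheaves lie in $\RSC$. Then
\[
\colim_\m\RHom_{\tr}(J_\m,E)\xrightarrow{\ \sim\ }R\Gamma_\et(X,E).
\]
The functor $\cD(\RSC)\to\cD(\Shv^{\tr})$ is fully faithful, and its essential image consists of these complexes.
\end{thm}

Thus $\LAlb M(X)$ is the pro-object $(J_\m)_\m$, placed in degree zero. It is not essentially constant, so the prefix ``pro'' cannot be dropped. For $X=\A^1$, the theorem and the sequence \eqref{eq:V} below give $\Ext^i_{\tr}(\Ga,\Ga)=0$ for $i\ge2$ in every characteristic: Breen's higher extensions of $\Ga$ do not exist with transfers.

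Finally, we extend the computation of \cite[Theorem 1.3]{BMS}. Let $p$ be the characteristic of $k$. Put $CW=\colim_V W_n$, the colimit of the $p$-typical Witt groups, if $p>0$, and $CW=\Ga$ if $p=0$. Over an algebraically closed field, a commutative affine group scheme is determined by its character group and its Dieudonn\'e module $\Hom(-,CW)$ \cite[IV, V]{DG}.

\begin{thm}[see Section \ref{sec:comp}]\label{thm:comp}
Let $k$ be algebraically closed, let $X=(\ul X,\partial X)$ be a connected smooth log smooth scheme with log structure $\cM$, and let $A_X$ be the abelian Albanese variety of $X^\circ=\ul X-\partial X$. Then $\LAlb M(X)\simeq\Z\oplus\tilde J$, where $\tilde J$ is a pro-object of the bounded derived category of commutative algebraic groups. The homology $H_i$ of $\tilde J$ vanishes for $i<0$, and $H_0$ is an extension of $A_X$ by an affine group scheme. For $i\ge1$, $H_i$ is an affine group scheme, and
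\begin{align*}
\Hom(H_i,\Gm)&\cong\begin{cases}\coker\bigl(\Pic^0(A_X)\to\Pic(X^\circ)\bigr)&i=1,\\
H^i_\et(X^\circ,\Gm)\{p'\}\oplus H^i_\et(\ul X,\cM^{\gp})\{p\}&i\ge2,\end{cases}\\
\Hom(H_i,CW)&\cong\begin{cases}\coker\bigl(\Ext^1(A_X,CW)\to H^1(\ul X,CW)\bigr)&i=1,\\
H^i(\ul X,CW)&i\ge2.\end{cases}
\end{align*}
Here $\{p\}$ and $\{p'\}$ denote the $p$-primary and the prime-to-$p$ torsion.
\end{thm}

Two recent works are close to ours. To\"en \cite{Toen} realizes Grothendieck's proposal over a perfect field by a pro-object in higher group stacks, a category in which Breen's extensions are present. For the trivial log structure, Theorem \ref{thm:comp} is a computation in the same spirit. Chen \cite{Chen} proves that $\logDM_\dett(k,\Z/n)$ is the derived category of Galois modules if $n$ is invertible in $k$. This gives the prime-to-$p$ torsion part of Theorem \ref{thm:main}, which we reprove along the way. He also identifies dividing \'etale and log \'etale motives, so our theorem holds for the log \'etale topology too.

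\subsection{Outline}
Section \ref{sec:rsc} introduces $\RSC$ and generalized Jacobians. In Section \ref{sec:weil} we resolve $\Ztr(Y)$, functorially in $Y$, by Weil restrictions of $Y$. This gives a criterion for the vanishing of Ext groups with transfers in terms of Ext groups without transfers, and it replaces the comparison of \cite{AHPL}. Section \ref{sec:witt} verifies the criterion for a complex built from rational Witt vectors, and is the core of the paper. Sections \ref{sec:ext}, \ref{sec:derived} and \ref{sec:comp} contain the proofs of Theorems \ref{thm:RS}, \ref{thm:main} and \ref{thm:comp}.

\begin{warning}
If $p=0$, then $\Zp$ means $\Q$ and every positive integer is prime to $p$. We write $\Sm$ for the category of smooth quasi-projective $k$-schemes; the restriction does not change the categories of sheaves. Sheaves are \'etale unless we say otherwise, and complexes are indexed cohomologically. The symbols $\RHom$ and $\Ext$ carry the subscript $\tr$ when they are computed in $\Shv^{\tr}$. The exact functor which forgets transfers is $\gamma_*$, and its derived left adjoint $L\gamma^*$ sends $\Z[Y]$ to $\Ztr(Y)$. Curves need not be connected.
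\end{warning}

\section{\texorpdfstring{$1$}{1}-reciprocity sheaves with integral coefficients}\label{sec:rsc}

\subsection{The abelian category}
Every $G\in\cG$ is a sheaf with transfers. A correspondence acts on geometric points by summation, and homomorphisms commute with this action (see \cite[Lemma 3.2]{SS}). The epimorphisms of sheaves in $\cG$ are the smooth surjections, and they make $\cG$ an exact category. A filtered colimit of objects of $\cG$ will be called an \emph{ind-smooth group}.

\begin{lemma}\label{lem:abelian}
The category $\RSC$ is Grothendieck abelian, it is generated by $\cG$, and its inclusion in $\Shv^{\tr}$ is exact. Every object is the cokernel of a monomorphism of ind-smooth groups.
\end{lemma}

\begin{proof}
Let $\cF\subset\Shv^{\tr}$ consist of the cokernels of morphisms of $\cG$. The sheaf kernel of such a morphism is represented by the largest smooth closed subgroup of its scheme-theoretic kernel \cite[Lemma C.4.1]{CGP}. Hence the sheaf kernel and the sheaf image lie in $\cG$, and each object of $\cF$ is a quotient $G/G'$ by a monomorphism of sheaves. An extension of two objects of $\cG$ in abelian sheaves is a torsor, hence a smooth separated group algebraic space, hence in $\cG$ \cite[Lemma 4.2]{Artin}.

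Given a morphism of abelian sheaves $G_1/G_1'\to G/G'$, we may therefore replace $G_1$ by $G_1\times_{G/G'}G$ and assume that it lifts to a homomorphism $G_1\to G$. So it commutes with transfers, and its kernel and cokernel lie in $\cF$. The objects of $\cF$ are finitely presented as abelian sheaves. It follows that $\Ind(\cF)\to\Shv^{\tr}$ is fully faithful and exact and preserves colimits, and thus $\RSC=\Ind(\cF)$. Finally, every object is a quotient of a direct sum of objects of $\cG$, and the kernel is a filtered union of images of morphisms of $\cG$.
\end{proof}

\begin{lemma}\label{lem:curves}
Every $G\in\cG$ is a quotient of $\Ztr(X)$ for some smooth affine curve $X$. In particular, an object of $\RSC$ which vanishes on all such curves is zero.
\end{lemma}

\begin{proof}
Take smooth affine curves through the origin whose tangent lines form a basis of the Lie algebra. The sum map from their product is \'etale at the origin. So the subsheaf which they generate contains a nonempty open subset of $G^0$, and hence all of $G^0$. Add constant curves $\A^1_{k'}\to G$, with $k'/k$ finite separable, to generate $\pi_0(G)$.
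\end{proof}

\subsection{Generalized Jacobians}
Let $X$ be a smooth affine curve with regular compactification $C$, and let $\m$ be an effective divisor with support $C-X$. For $T\in\Sm$, let $\cK_\m(T)$ be the group of rational functions on $C\times T$ which are regular along $\m\times T$ and congruent to $1$ modulo $\m$. Their divisors are finite over $T$, and we have an exact sequence in $\Shv^{\tr}$
\[
0\to\cK_\m\to\Ztr(X)\to J_\m\to0,
\]
where $J_\m\in\cG$ is the Picard scheme of $C$ rigidified along $\m$ \cite[8.1]{BLR}. We put
\[
\Theta_X(E)=\colim_\m\RHom_{\tr}(\cK_\m,E)=\cone\bigl(\colim_\m\RHom_{\tr}(J_\m,E)\to R\Gamma(X,E)\bigr).
\]
The functor $\Theta_X$ sends $\cD^{\ge n}$ to $\cD^{\ge n}$. The pro-object $(J_\m)_\m$ commutes with extension of the base field $k'/k$: the curve $C_{k'}$ may be singular at the boundary, but large moduli lie in the conductor of its normalization. We call $X$ \emph{split} if $C$ is smooth and geometrically connected and the points of $C-X$ are rational.

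For $X=\A^1$, sending $x$ to $1-xt$ identifies $\Ztr(\A^1)/\Ztr(\{0\})$ with the sheaf $\Wr$ of rational Witt vectors. For any $k$-scheme $T$, the group $\Wr(T)$ is the subgroup of $1+t\cO(T)[[t]]$ generated by the polynomials. The generalized Jacobians of $\A^1$ are $\Z\times\W_n$, where $\W_n$ is the group of big Witt vectors modulo $t^{n+1}$.

The ring $\Wr(k)$ acts on $\Wr$ by correspondences. An element $\psi$ preserves the $t$-adic filtration, and acts on the $w$-th graded piece $\Ga$ by its ghost component $\gh_w(\psi)$. If $p>0$, the Verschiebung $V\colon f(t)\mapsto f(t^p)$ is also a correspondence. We have $\psi V=VF(\psi)$, where $\gh_w(F\psi)=\gh_{pw}(\psi)$. The ghost components of index prime to $p$ give exact sequences of presheaves on $k$-schemes
\begin{equation}\label{eq:V}
0\to\W_{\lfloor n/p\rfloor}\xrightarrow{V}\W_n\to U_n\to0,\qquad U_n=\prod_{w\le n,\ p\nmid w}\Ga .
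\end{equation}
If $p=0$ we put $V=0$, and then $\W_n\cong U_n$.

\subsection{D\'evissage}
Let $\cC$ be the abelian category of commutative group schemes of finite type over $k$. A finite commutative group scheme embeds in a smooth one, and the quotient of $G\in\cC$ by a large Frobenius kernel is smooth. By pushout, every $G\in\cC$ embeds in a smooth algebraic group, and the quotient is then smooth. Hence $\cD^b(\cC)$ is the derived category of the exact category of smooth algebraic groups, and we obtain functors
\[
\cD^b(\cC)\to\cD^b(\cG)\to\cD(\RSC).
\]
We use them to regard non-smooth groups as complexes. For instance, $\mu_p$ stands for $(\Gm/p)[-1]$.

\begin{lemma}\label{lem:dev}
Let $k$ be separably closed.
\begin{enumerate}
\item Every object of $\cC$ is obtained, by extensions and passage to direct factors, from closed subgroups of $\Ga$ and $\Gm$ and from Jacobians of smooth projective curves.
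\item Let $\Phi\colon\cD^b(\cG)^{\mathrm{op}}\to\cD(\Z)$ be exact, and suppose that $\colim_\m\Phi(J_\m)\in\cD^{\le c}$ for every split curve. Then $\Phi(G)\in\cD^{\le c+2}$ for every $G\in\cG$. In particular, $\Phi=0$ if these colimits vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A connected group is an extension of an abelian variety by an affine group scheme \cite[9.2]{BLR}. A commutative affine group scheme of finite type is an extension of a unipotent group by a diagonalizable one, so it has a filtration by closed subgroups of $\Ga$ and $\Gm$ \cite[IV]{DG}. An abelian variety $A$ is a quotient of a Jacobian. By Poincar\'e reducibility, some product $A\times A'$ is an extension of that Jacobian by a finite group scheme.

(2) Take $X=\A^1$. The hypothesis and \eqref{eq:V} give $\Phi(\Z)\in\cD^{\le c}$ and $\Phi(\Ga)\in\cD^{\le c+1}$. For a split curve, the kernel of $J_\m\to J_{\m_{\mathrm{red}}}$ is an iterated extension of copies of $\Ga$, so $\Phi(J_{\m_{\mathrm{red}}})\in\cD^{\le c+2}$. This covers $\Gm$ and all Jacobians. A proper closed subgroup of $\Ga$ or $\Gm$ is the kernel of a self-isogeny, so it satisfies the same bound. We conclude by (1), since $G$ is an extension of some $\Z^r$ by an algebraic group.
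\end{proof}

\section{Transfers and Weil restrictions}\label{sec:weil}

In this section the topology is either the Nisnevich or the \'etale one.

\subsection{A resolution of the representable sheaves}
A \emph{pair} $z=(A,B)$ consists of a smooth $k$-algebra $A$ and a commutative $A$-algebra $B$ which is free of finite rank. For $Y\in\Sm$, let $R_zY=\Res_{B/A}(Y_B)$. It is smooth and quasi-projective over $A$ \cite[A.5]{CGP}, and we regard it as an object of $\Sm$. These functors are closed under composition:
\begin{equation}\label{eq:compose}
R_{z'}R_z=R_{z''},\qquad A''=\cO(R_{z'}\Spec A),\quad B''=(A''\otimes_{A'}B')\otimes_AB .
\end{equation}

\begin{prop}\label{prop:res}
There are families of pairs $I_0,I_1,\dots$ and a resolution of sheaves
\[
\cdots\to\bigoplus_{z\in I_1}\Z[R_zY]\to\bigoplus_{z\in I_0}\Z[R_zY]\to\gamma_*\Ztr(Y)\to0,
\]
natural in $Y\in\Sm$, whose differentials are linear combinations of natural transformations $R_z\to R_{z'}$.
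\end{prop}

\begin{proof}
Define a morphism of pairs $(A,B)\to(A',B')$ to be a map $A\to A'$ together with a map of $A'$-algebras $B'\to A'\otimes_AB$. Let $c(A,B)$ be the free abelian group on the irreducible components of $\Spec B$. Pullback of relative cycles over a regular base commutes with pushforward \cite[\S\S3.5--3.6]{SV}, so $c$ is a covariant functor on pairs.

Let $I(A,Y)$ be the category of finite free $A$-schemes $Z=\Spec B$ with a map $Z\to Y$. For a functor $\Phi$ from pairs to abelian groups, let $\Phi\langle Y\rangle$ be the sheaf associated with
\[
A\longmapsto\operatorname*{colim}_{I(A,Y)}\Phi(A,B).
\]
If $\Phi=\Z[\Hom(z,-)]$, then $\Phi\langle Y\rangle=\Z[R_zY]$ by Yoneda's lemma. Choose a resolution of $c$ by direct sums of such functors. It remains to show that $\Phi\mapsto\Phi\langle Y\rangle$ is exact and that pushforward of cycles gives an isomorphism $c\langle Y\rangle\to\Ztr(Y)$. We check this on stalks, so let $A$ be henselian local.

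Let $Z_0\subset Y_A$ be a closed subscheme which is finite over $A$. Choose generators of $\cO(Z_0)$ and monic equations for them. This embeds $Z_0$ in a finite free $A$-scheme $Z'$, and we discard the components of $Z'$ which do not meet $Z_0$. Then $(Z',Z_0)$ is a henselian pair and $Y$ is smooth, so $Z_0\to Y$ extends to $Z'$.

Apply this to the scheme-theoretic image $Z_0$ of an object $Z$ of $I(A,Y)$. The morphism $Z\to Z_0\to Z'$ equalizes all parallel arrows with target $Z$. Since $I(A,Y)$ has finite coproducts, it is filtered, which gives exactness. The same morphism kills every cycle on $Z$ whose pushforward to $Y_A$ is zero. Finally, taking for $Z_0$ the support of a finite correspondence shows that $c\langle Y\rangle\to\Ztr(Y)$ is surjective.
\end{proof}

\subsection{A vanishing criterion}
Consider presheaves of abelian groups on the category of all quasi-projective $k$-schemes. We call a complex of such presheaves \emph{cellular} if it is quasi-isomorphic to a bounded above complex whose terms are direct sums of presheaves $\Z[Y]$ with $Y\in\Sm$. These terms are projective, so cellular complexes are closed under cones.

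For a pair $z=(A,B)$ and a presheaf $F$, let $F_z$ be the presheaf $T\mapsto F(T\otimes_AB)$ on $\Sm/\Spec A$. The functor $F\mapsto F_z$ is exact and $\Z[Y]_z=\Z[R_zY]$. For a complex of sheaves $N$ on $\Sm$, we compute $\RHom(F_z,N)$ on $\Sm/\Spec A$ after sheafification. We say that a cellular complex $F$ is \emph{$N$-null} if $\RHom(F_z,N)=0$ for every pair $z$.

\begin{prop}\label{prop:crit}
Let $N\in\cD^+(\Shv^{\tr})$ and $E\in\cD^-(\Shv^{\tr})$. Suppose that $\gamma_*E$ is a retract of the sheafification on $\Sm$ of an $N$-null complex. Then $\RHom_{\tr}(E,N)=0$.
\end{prop}

\begin{proof}
Let $P$ be the $N$-null complex, with terms direct sums of presheaves $\Z[Y]$, and put $E_1=L\gamma^*\gamma_*E$. Taking $z=(k,k)$, we get $\RHom_{\tr}(E_1,N)=\RHom(\gamma_*E,N)=0$.

The complex $\gamma_*E_1$ is a retract of $\gamma_*\Ztr(P)$, where $\Ztr(P)$ is formed termwise. By Proposition \ref{prop:res}, the latter is resolved by the total complex of $\bigoplus_{z\in I_\bullet}R_zP$, and this is $N$-null by \eqref{eq:compose}. Let $E'$ be the fiber of the counit $E_1\to E$. The counit has a section after applying $\gamma_*$, so $\gamma_*E'$ is a retract of $\gamma_*E_1$. Hence $E'$ satisfies the hypothesis, and $E\in\cD^{\le n}$ implies $E'\in\cD^{\le n}$. Since $\Ext^i_{\tr}(E,N)\cong\Ext^{i-1}_{\tr}(E',N)$, we conclude by iteration.
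\end{proof}

Our cellular complexes will come from group completions. Recall that for a commutative monoid $M$ the map of nerves $BM\to BM^{\gp}$ is a weak equivalence.

\begin{lemma}\label{lem:Q}
There is a resolution $Q(M)\to M^{\gp}$, natural in the commutative monoid $M$, whose terms are direct sums of functors $\Z[M^n]$.
\end{lemma}

\begin{proof}
On finitely generated free commutative monoids, the functors $\Z[M^n]=\Z[\Hom(\mathbb N^n,M)]$ are projective generators, so such a resolution exists. It extends to a complex on all monoids, which is exact on free ones. If $M_\bullet\to M$ is a free simplicial resolution, then $Q(M)\simeq Q(M_\bullet)\simeq M_\bullet^{\gp}$. Moreover $M_\bullet^{\gp}\simeq M^{\gp}$, since $BM_\bullet^{\gp}\simeq BM_\bullet\simeq BM\simeq BM^{\gp}$.
\end{proof}

Thus $M^{\gp}$ is cellular whenever the presheaf of monoids $M$ is a coproduct of objects of $\Sm$. In particular $\W_n$ and $U_n$ are cellular. So is $\Wr$, since the monoid $\coprod_d\A^d$ of monic polynomials has group completion $\Z\oplus\Wr$.

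\subsection{Rational functions on a projective curve}
We shall use the following depth condition on a complex of sheaves $N$.
\begin{equation}\tag{D}
H^i_Z(Y,N)=0\quad\text{for all $Y\in\Sm$, all closed $Z\subset Y$ and all $i<\codim Z$.}
\end{equation}
It implies $N\in\cD^{\ge0}$. For a smooth projective curve $C$, let $\cK_C(T)$ be the group of rational functions on $C\times T$ whose divisor is finite over $T$. This is the colimit of the groups $\Gm((C\times T)-Z)$ over the closed subsets $Z$ finite over $T$. So $\cK_C$ has transfers, and the divisor map $\cK_C\to\Ztr(C)$ respects them. The next statement is a variant with transfers of Gaitsgory's contractibility of spaces of rational maps \cite{Gai}.

\begin{prop}\label{prop:K}
If $N\in\cD(\Shv^{\tr})$ satisfies {\rm(D)}, then $\RHom_{\tr}(\cK_C,N)=0$.
\end{prop}

\begin{proof}
Fix an ample line bundle $L$. Let $S_d$ be the affine space of sections of $L^d$, and $S_d^\circ\subset S_d$ the open subscheme of sections which vanish on no geometric component of $C$. The codimension of the complement tends to infinity with $d$. For large $e$, consider the presheaves of monoids
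\[
M_e=\{1\}\sqcup\coprod_{d\ge e}S_d^\circ\ \subset\ \ol M_e=\{1\}\sqcup\coprod_{d\ge e}S_d .
\]
The group $M_e^{\gp}$ does not depend on $e$, and $\ol M_e^{\gp}=\Z$ because of the zero sections. Hence $F=\ker(M_e^{\gp}\to\Z)$ is cellular and independent of $e$. Its sheafification is $\cK_C$, since locally on $T$ every element of $\cK_C(T)$ is a quotient of two sections in some $S_d^\circ(T)$.

Now $F[1]\simeq Q(\ol M_e)/Q(M_e)$. For a pair $z$, the terms of the corresponding complex for $F_z[1]$ are sums of presheaves $\Z[Y]/\Z[Y-Z]$ with $Y$ smooth. Here $\codim Z$ is at least the minimum of the codimensions of $S_d-S_d^\circ$ for $d\ge e$. Indeed, on a geometric fiber over $A$, the open set $R_zS_d^\circ$ is the inverse image of a power of $S_d^\circ$ under a linear surjection. By (D), each group $\Ext^i(F_z,N)$ vanishes once $e$ is large. So $F$ is $N$-null, and Proposition \ref{prop:crit} applies.
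\end{proof}

\section{Rational Witt vectors}\label{sec:witt}

We return to the \'etale topology. For a simplicial presheaf $Y$ we write $H^i(Y,N)=\Ext^i(\Z[Y],N)$.

\subsection{A finiteness property}
The sheaf $\Wr$ is not of finite type, but it behaves as if it were against complexes satisfying (D).

\begin{lemma}\label{lem:finite}
Let $z=(A,B)$ be a pair and $c\ge1$. There is a bounded complex $P$, whose terms are finite sums of sheaves $\Z[Y]$ with $Y$ smooth and affine over $A$, with the following property. For $N$ satisfying {\rm(D)} and $i<c$, the group $H^i(B\Wr_z,N)$ is naturally a direct summand of $\Ext^i(P,N)$. The construction commutes with base change in $A$ and $k$.

In particular, $H^i(B\Wr_z,-)$ commutes with filtered colimits of complexes satisfying {\rm(D)}.
\end{lemma}

\begin{proof}
Let $r\ge1$ be the rank of $B$. For an $A$-scheme $T$, let $D_n(T)$ be the set of divisors in $\A^1\times(T\otimes_AB)$ which are finite locally free over $T\otimes_AB$ and have degree $n$ over $T$. They are given by monic polynomials of locally constant degree. The scheme $D_n$ is open and closed in $R_z(\coprod_{d\le n}\A^d)$, so it is smooth and affine over $A$. The sheaf $\Wr_z$ is a direct factor of the group completion of the monoid $D=\coprod_nD_n$. Hence $H^i(B\Wr_z,N)$ is a direct summand of $H^i(BD,N)$.

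The normalized chain complex of $BD$ has terms
\[
\bigoplus_{n_1,\dots,n_q\ge1}\Z[D_{n_1}\times_A\dots\times_AD_{n_q}].
\]
Filter it by $n=\sum n_i$, and let $L_n$ be the graded pieces. We claim that $\Ext^i(L_n,N)=0$ for $i\le c$ and $n\ge2rc$. We can then take for $P$ the stage $2rc$ of the filtration.

Only the inner face maps survive in $L_n$, so it is a complex over $D_n$ by the sum map. Let $U\subset D_n$ be the open set of divisors with more than $c$ geometric points, and $L_U\subset L_n$ the subcomplex over $U$. At a strictly henselian $T$, the stalk of $L_U$ is the direct sum, over $f\in U(T)$, of the complexes $L(f)$ of ordered decompositions of $f$ into nonzero divisors. The divisor $f$ has more than $c$ connected components $f_j$, and decompositions of $f$ are formed component by component. By the Eilenberg--Zilber theorem, $L(f)\simeq\bigotimes_jL(f_j)$. Each factor is a complex of free groups in degrees $\le-1$. Therefore $L_U\in\cD^{<-c}$, and $\Ext^i(L_U,N)=0$ for $i\le c$.

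The terms of $L_n/L_U$ are sums of sheaves $\Z[Y]/\Z[Y-Z]$, where $Y=\prod_iD_{n_i}$ and $Z$ lies over $D_n-U$. We bound $\codim Z$ on a geometric fiber over $A$. There $B$ is a product of local algebras $B_j$. A component of $Y$ is the space of families of monic polynomials over the $B_j$, of degrees $d_{ij}$ with $\sum d_{ij}\dim B_j=n$. Reduction modulo the maximal ideals maps it linearly onto an affine space of dimension $\sum d_{ij}\ge n/r$. The image of $Z$ consists of families with at most $c$ distinct roots, so it has dimension at most $c$. Thus $\codim Z\ge n/r-c\ge c$. As $L_n/L_U$ lives in degrees $\le-1$, condition (D) proves the claim.
\end{proof}

\subsection{Good complexes}
\begin{defn}
A complex of sheaves $N$ is \emph{good} if it satisfies (D) and if, for every pair $z$,
\begin{equation}\tag{W}
\colim_nH^*(B\W_{n,z},N)\xrightarrow{\ \sim\ }H^*(B\Wr_z,N).
\end{equation}
A complex with transfers is good if its underlying complex is.
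\end{defn}

Good complexes are closed under extensions and fibers, and under filtered colimits by Lemma \ref{lem:finite}. Let $M_d$ be the affine space over $A$ of polynomials $1+b_1t+\dots+b_dt^d$ with coefficients in $B$. The union of the $M_d$ is a monoid with group completion $\Wr_z$, so its nerve computes the right-hand side of (W). It follows that good complexes are stable under derived direct image along any extension of the base field.

\begin{prop}\label{prop:good}
If $k$ is algebraically closed, every ind-smooth group is good.
\end{prop}

\begin{proof}
First let $N$ be $\cO$ or $\Omega^1$, so that (D) is clear. For a vector space $\Lambda$, the complex
\[
K(\Lambda)=\varprojlim_d\bigl(N(M_d^\bullet)\otimes_k\Lambda\bigr)
\]
computes $H^*(B\Wr_z,N\otimes\Lambda)$, because the $M_d$ are affine and the restriction maps are surjective. The substitution $t\mapsto\lambda t$ grades $N(M_d^q)$ by weights $w\ge0$, and the part of weight $w$ does not depend on $d\ge w$. So $K(k)$ carries orthogonal projectors $e_w$. Since $M_n\to\W_{n,z}$ is an isomorphism of schemes, $\bigoplus_we_wK(k)$ computes the left-hand side of (W).

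The formula $x\mapsto\sum_we_w(x)\lambda^w$ defines a chain map $K(k)\to K(k[\lambda])$, which is a section of evaluation at $\lambda=1$. By Lemma \ref{lem:finite}, $H^iK(k[\lambda])=H^iK(k)[\lambda]$. Hence every class in $H^iK(k)$ is a finite sum of its weight components. This proves (W).

Next, if $N$ is $\A^1$-local, then (W) holds because $t\mapsto\lambda t$ contracts all the nerves onto $\Spec A$. So $\Z/\ell$ is good for $\ell\ne p$, by purity for smooth pairs. Likewise $G\otimes\Q$ is good if $G$ is $\Z$, $\Gm$ or an abelian variety. Indeed, rational \'etale and Nisnevich cohomology agree, $\Z$ and abelian varieties are flasque for the latter, and $\Gm$ has the divisor resolution.

If $p>0$, then $\Z/p$ and $\alpha_p$ are fibers of endomorphisms of $\cO$. For $\mu_p$ we use the exact sequence \cite[0.2]{Ill}
\begin{equation}\label{eq:cartier}
0\to\Gm/p\xrightarrow{d\log}\Omega^1\xrightarrow{1-C^{-1}}\Omega^1/d\cO\to0 .
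\end{equation}
The last sheaf is locally free over $\cO^p$, so it satisfies (D). It satisfies (W) because $d\cO$ is the cokernel of the Frobenius of $\cO$. Thus all finite group schemes are good.

If $G$ is $\Gm$ or an abelian variety, it is an extension of $G\otimes\Q$ by $\colim_nG[n]$, and $\Z$ is the fiber of $\Q\to\Q/\Z$. Every object of $\cG$ is an iterated extension of these groups, of finite groups and of $\Ga$.
\end{proof}

\subsection{Split curves}
\begin{prop}\label{prop:split}
Let $k$ be infinite and let $N\in\cD(\Shv^{\tr})$ be good. Then $\Theta_X(N)=0$ for every split curve $X$.
\end{prop}

\begin{proof}
\emph{Step 1.} The Breen--Deligne resolution \cite[Appendix to Lecture IV]{CS} of an abelian group $H$ is functorial, and its terms are \emph{finite} sums of groups $\Z[H^j]$. Apply it to the simplicial groups $B\Wr_z$ and $B\W_{n,z}$. Their $j$-th powers are the corresponding objects for the pair $(A,B^j)$. So (W) gives, for every $z$,
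\begin{equation}\label{eq:stable}
\colim_n\RHom(\W_{n,z},N)\xrightarrow{\ \sim\ }\RHom(\Wr_z,N).
\end{equation}
By \eqref{eq:V}, the same holds for $U_n$ and $\ol\W=\Wr/V\Wr$.

The group $\Ext^i_{\tr}(\Wr,N)$ is the reduced cohomology of $\A^1$. It injects into $\Ext^i(\Wr,N)$, a retraction being given by restriction along $\A^1\to\Wr$. Hence \eqref{eq:stable} has the following consequence.
\begin{quote}
$(*)$ For every $\xi\in\Ext^i_{\tr}(\Wr,N)$ there is $n$ such that $\xi$ is killed by a power of any endomorphism of $\Wr$ which induces a nilpotent endomorphism of $\W_n$.
\end{quote}

\emph{Step 2: $X=\A^1$, and $k$ contains an element $a$ transcendental over the prime field.} The Witt vector $\phi=[a+1]-[a]-[1]$ has ghost components $(a+1)^w-a^w-1$; this is Lech's recurrent sequence \cite{Lech}. They vanish if $w$ is $1$ or a power of $p$, and they are nonzero if $w>1$ is prime to $p$. With $V_j\colon f(t)\mapsto f(t^j)$, put
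\[
\psi_m=\prod_{j\le m,\ p\nmid j}\bigl(V_j(\phi)+j-V_j[1]\bigr)\in\Wr(k).
\]
The $w$-th ghost component of the $j$-th factor is $j\gh_{w/j}(\phi)$ if $j\mid w$, and $j$ otherwise. Therefore $\gh_w(\psi_m)=0$ for $w\le m$, and $\gh_w(\psi_m)\ne0$ for all $w>m$ prime to $p$.

Let $F_m=\ker(\ol\W\to U_m)$, a cellular presheaf. By Step 1,
\[
\RHom(F_{m,z},N)=\colim_n\RHom\bigl(\ker(U_n\to U_m)_z,N\bigr),
\]
and $\psi_m$ is an automorphism of each $\ker(U_n\to U_m)$. So the cone of $\psi_m$ on $F_m$ is $N$-null. By Proposition \ref{prop:crit}, $\psi_m$ acts invertibly on $\RHom_{\tr}(F_m,N)$. It follows that every $\psi_m$ acts invertibly on
\[
\ol\Theta=\cone\bigl(\colim_n\RHom_{\tr}(U_n,N)\to\RHom_{\tr}(\ol\W,N)\bigr).
\]

On the other hand, for fixed $n$ and large $m$, the element $\psi_m$ kills $U_n$, and both $\psi_m$ and $F\psi_m$ are nilpotent on $\W_n$. By $(*)$ and the long exact sequences defining $\ol\W$ and $\ol\Theta$, each class in $H^*(\ol\Theta)$ is killed by a product of elements $\psi_m$. Hence $\ol\Theta=0$.

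If $p=0$, then $\ol\Theta=\Theta_{\A^1}(N)$. If $p>0$, then $\ol\Theta$ is the fiber of $V$ on $\Theta_{\A^1}(N)$, so $V$ acts invertibly on this complex. But $V$ is nilpotent on every $\W_n$, so by $(*)$ it is locally nilpotent on the cohomology of $\Theta_{\A^1}(N)$. Thus $\Theta_{\A^1}(N)=0$ in both cases.

\emph{Step 3: $X=\A^1$, and $k$ is any infinite field.} Let $f\colon\Spec k(a)\to\Spec k$ be the limit of the nonempty open subsets $U\subset\A^1$. The functor $f^*$ is exact and preserves transfers, and it takes $\Ztr(Y)$ and $\W_n$ to their base changes. A smooth $k(a)$-scheme or a pair over $k(a)$ spreads out over some $U$, and the cohomology of $f^*N$ is the colimit over $U$ of the cohomology of $N$. By Lemma \ref{lem:finite}, this is also true on $B\Wr_z$. So $f^*N$ is good, and hence so is $Rf_*f^*N$. Step 2 gives
\[
\Theta_{\A^1}(Rf_*f^*N)=\Theta_{\A^1_{k(a)}}(f^*N)=0 .
\]
Since every $U$ has a rational point, $N\to Rf_*f^*N$ is injective on all cohomology groups with supports. Its cone $N'$ therefore satisfies (D), and it is good. Now $\Theta_{\A^1}(N)\simeq\Theta_{\A^1}(N')[-1]$, and $\Theta_{\A^1}$ of a good complex lies in $\cD^{\ge0}$. By iteration, $\Theta_{\A^1}(N)=0$.

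\emph{Step 4: the general case.} Write $\m=\sum m_xx$. By Proposition \ref{prop:K}, we must show that $\colim_\m\RHom_{\tr}(\cK_C/\cK_\m,N)=0$, and we know this for $(C,X)=(\PP^1,\A^1)$. There is an exact sequence
\[
0\to\Res_{\m/k}\Gm\to\cK_C/\cK_\m\to\Ztr(C)/\Ztr(X)\to0 .
\]
Over a henselian local scheme with closed point $s$, the last group is free on the prime cycles whose closed point is $(x,s)$ for some $x\in C-X$. So both outer terms are direct sums over $x$ of sheaves which depend only on the henselization of $C$ at $x$. It follows that $\cK_C/\cK_\m\cong\bigoplus_x\cK_C/\cK_{m_xx}$. It also follows that pullback along a finite map $C\to\PP^1$, which is \'etale at $x$ and sends $x$ to $\infty$, gives isomorphisms $\cK_{\PP^1}/\cK_{n\infty}\cong\cK_C/\cK_{nx}$ for all $n$. This finishes the proof.
\end{proof}

\section{Extensions of \texorpdfstring{$1$}{1}-reciprocity sheaves}\label{sec:ext}

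In this section $k$ is arbitrary, and we prove Theorem \ref{thm:RS}. Let $g\colon\Spec\bar k\to\Spec k$ be an algebraic closure. The functor $g_*$ is exact.

\begin{lemma}\label{lem:bc}
Let $N$ be a good complex with transfers over $\bar k$. For $G\in\cG$, the natural map $\RHom_{\tr}(G_{\bar k},N)\to\RHom_{\tr}(G,g_*N)$ is an equivalence.
\end{lemma}

\begin{proof}
For a separable algebraic extension the analogous statement is an adjunction, so we may assume that $k$ is separably closed. The complex $g_*N$ is good. By Proposition \ref{prop:split} over $k$ and over $\bar k$, the map becomes the identity of $R\Gamma(X_{\bar k},N)$ in the colimit over $G=J_\m$, for every split curve $X$. Apply Lemma \ref{lem:dev}(2) to its cone.
\end{proof}

\begin{prop}\label{prop:sheaves}
We have $\Theta_X(H)=0$ for every smooth affine curve $X$ and every $H\in\RSC$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:abelian}, we may assume that $H=\colim H_\alpha$ is ind-smooth. Then $N=\colim(H_\alpha)_{\bar k}$ is good by Proposition \ref{prop:good}, and the components of $X_{\bar k}$ are split. Lemma \ref{lem:bc} and Proposition \ref{prop:split} give $\Theta_X(g_*N)=\Theta_{X_{\bar k}}(N)=0$.

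The sheaf $g_*N$ is the filtered colimit of the smooth groups $\Res_{k'/k}(H_\alpha)_{k'}$, for $k'/k$ finite, and $H_\alpha$ is a closed subgroup of each of them. So there is an exact sequence $0\to H\to g_*N\to H'\to0$ with $H'$ ind-smooth. Thus $\Theta_X(H)\simeq\Theta_X(H')[-1]$, and we conclude by iteration.
\end{proof}

\begin{lemma}\label{lem:efface}
Let $G\in\cG$ and $H\in\RSC$.
\begin{enumerate}
\item For $i>0$, every class in $\Ext^i_{\tr}(G,H)$ is killed by an epimorphism $G'\to G$ with $G'\in\cG$. The functors $\Ext^i_{\tr}(G,-)$ commute with filtered colimits in $\RSC$.
\item We have $\Ext^i_{\tr}(G,H)=0$ for $i>7$ if $k$ is separably closed or if $H$ is $\Zp$-linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose an epimorphism $\Ztr(X)\to G$ by Lemma \ref{lem:curves}. After replacing $X$ by an affine \'etale cover, the class vanishes on $X$. By Proposition \ref{prop:sheaves}, for large $\m$ the epimorphism factors through $J_\m$ and the class vanishes on $J_\m$. For the second assertion, the comparison map is a morphism of effaceable $\delta$-functors in $G$, and it is bijective in degree zero.

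(2) A curve over a separably closed field has cohomological dimension at most $3$ for abelian sheaves. By Proposition \ref{prop:sheaves} and Lemma \ref{lem:dev}(2), the groups vanish for $i>5$ over such a field. By (1), the groups over a separable closure of $k$ are the colimits of the groups over the finite separable extensions. Now use the Hochschild--Serre spectral sequence: a field of characteristic $p$ has cohomological dimension at most $2$ for $\Zp$-modules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RS}]
Let $E$ have cohomology sheaves in $\RSC$. If $E$ is bounded below, then $\Theta_X(E)=0$ by Proposition \ref{prop:sheaves}. In general, we use the triangle
\begin{equation}\label{eq:fracture}
E\to E\otimes\Zp\to E\otimes^L(\Zp/\Z).
\end{equation}

Suppose that $E$ is $\Zp$-linear. Schemes of finite type over $k$ have finite cohomological dimension for $\Zp$-modules, so $E=R\varprojlim\tau^{\ge-n}E$. By Lemma \ref{lem:efface}(2), for fixed $i$ the groups $\Ext^i_{\tr}(J_\m,E)$ and $H^i(X,E)$ are computed by one truncation $\tau^{\ge-n}E$, with $n$ independent of $\m$. Hence $\Theta_X(E)=0$.

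Let $E'$ be the third term of \eqref{eq:fracture}. If $n$ is prime to $p$, the kernel and cokernel of $n$ on an object of $\cG$ are finite \'etale. So the cohomology sheaves of $E'$ are prime-to-$p$ torsion Galois modules. Such sheaves are $\A^1$-local. The direct image along $\A^1_Y\to Y$ has finite cohomological dimension, so the unbounded complex $E'$ is $\A^1$-local too. On the other hand, the natural homotopy $f\mapsto1+s(f-1)$ contracts the underlying simplicial set of the Suslin complex of $\cK_\m$. Therefore $\RHom_{\tr}(\cK_\m,E')=0$ (see \cite[Lecture 9]{MVW}). This proves the first assertion.

Let $\rho$ be the right adjoint of the inclusion $\RSC\to\Shv^{\tr}$, and let $I$ be a K-injective resolution of $E$, so that $R\rho E=\rho I$. For a smooth affine curve $X$, Proposition \ref{prop:sheaves} in degree zero and the first assertion give
\[
(\rho I)(X)=\colim_\m\Hom(J_\m,\rho I)=\colim_\m\Hom(J_\m,I)\simeq I(X).
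\]
So $H^i(\rho I)\to H^i(I)$ is an isomorphism on the small \'etale site of every curve. Its kernel and cokernel lie in $\RSC$, hence vanish by Lemma \ref{lem:curves}. Thus the counit $R\rho E\to E$ is an equivalence. The functor $\cD(\RSC)\to\cD(\Shv^{\tr})$ is conservative, so the unit of the adjunction is an equivalence as well.
\end{proof}

\section{The derived Albanese functor}\label{sec:derived}

\subsection{Some preliminary results}
Let $\SmlSm$ be the category of smooth log smooth schemes over $k$, that is, of smooth schemes with a strict normal crossing divisor. Let $\Shv^{\log}$ and $\Shv^{\ltr}$ be the categories of dividing \'etale sheaves on it, without and with log transfers. We keep the notation $\gamma_*$, $L\gamma^*$. A complex in either category is \emph{local} if its cohomology is invariant under product with $\bcube=(\PP^1,\infty)$. The category $\logDM_\dett(k,\Z)$ consists of the local objects of $\cD(\Shv^{\ltr})$, and $L_{\bcube}$ is the localization functor.

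We use three facts from \cite{BPO}. First, sheafification commutes with forgetting transfers, and $\Z_{\ltr}(X)$ represents dividing \'etale cohomology (\S\S4.3--4.7). Second, for a bounded below complex $F$ of strict \'etale sheaves,
\begin{equation}\label{eq:div}
H^i_\dett(X,F)=\colim_{Y\to X}H^i_\et(\ul Y,F),
\end{equation}
where $Y\in\SmlSm$ runs over the log modifications of $X$ (Theorem 5.1.8). Third, the cohomology of $\cO$ and $\Omega^1_{/k}(\log)$ is invariant under log modifications and under product with $\bcube$ (Chapter 9; an imperfect field is reduced to its perfection by flat base change). By \eqref{eq:div}, dividing \'etale cohomology has finite dimension and commutes with direct sums on $\Zp$-linear complexes. So direct sums of $\Zp$-linear local complexes are local.

Let $\omega_\sharp$ be the restriction to trivial log structures. Its left adjoint $\omega^\sharp$ sends $F$ to the sheafification of $X\mapsto F(\ul X)$. Both functors are exact and commute with $\gamma_*$, and $\omega_\sharp\omega^\sharp=\mathrm{id}$. The right adjoint of $\omega_\sharp$ is given by $R\omega^*F(X)=R\Gamma_\et(X^\circ,F)$, and it takes $\A^1$-local complexes to local ones.

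Write $\cM$ for the log structure and $\ol\cM=\cM/\Gm$. Let $\tilde\Z[\ol\cM^n]$ be the quotient of $\Z[\ol\cM^n]$ by the zero section. We denote by $\cT\subset\cD(\Shv^{\log})$ the localizing subcategory generated by the sheaves $\tilde\Z[\ol\cM^n]\otimes\Z[\Spec k']$, for $n\ge1$ and $k'/k$ finite separable. Part (2) of the next lemma is a logarithmic form of the weighted homotopy invariance of Annala, Hoyois and Iwasa \cite{AHI}.

\begin{lemma}\label{lem:T}
Every $T\in\cT$ has the following properties.
\begin{enumerate}
\item $\omega_\sharp T=0$.
\item $\RHom(T,E)=0$ for every local complex $E$.
\item The unit $T\to\gamma_*L\gamma^*T$ is an equivalence.
\end{enumerate}
Moreover, $\Lambda^i\ol\cM^{\gp}\otimes\Gamma\in\cT$ for $i\ge1$ and every Galois module $\Gamma$.
\end{lemma}

\begin{proof}
It is enough to consider the generators, for which (1) is clear. For a log scheme $Y$ with an action of $\Gm$, let $Y_h$ be the chain complex of the bar construction $Y\times\Gm^\bullet$. The log scheme $\A_{\mathbb N}=(\A^1,0)$ represents $\cM$, on which $\Gm$ acts freely. Hence $(\A_{\mathbb N})_h\simeq\Z[\ol\cM]$ and $(\Gm)_h\simeq\Z$.

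(2) Cover $(\PP^1,0)\cong\bcube$ by $\A_{\mathbb N}$ and $\PP^1-\{0\}$. By Mayer--Vietoris,
\[
\tilde\Z[\ol\cM]\simeq(\A_{\mathbb N})_h/(\Gm)_h\simeq(\PP^1,0)_h/(\PP^1-\{0\})_h .
\]
The projection $q\colon(\PP^1,0)_h\to\tilde\Z[\ol\cM]$ has a section, because the projection from $(\A_{\mathbb N})_h$ has one. It vanishes on $\{\infty\}_h$, and $\{\infty\}_h\to(\PP^1,0)_h$ becomes an equivalence after localization. So $q$ becomes zero, and $\Z[\ol\cM]\to\Z$ becomes an equivalence. Such maps are stable under tensor products, which gives (2).

(3) The sheaf $\Z[\ol\cM^n]$ is resolved by $\Z[Y_\bullet]$, where $Y_q=\A_{\mathbb N}^n\times\Gm^{nq}$. We compare it with $\Z_{\ltr}(Y_\bullet)$ at a strictly henselian local $X$, over which $k'$ splits. An elementary log correspondence from $X$ to $Y_q$ is an integral closed subscheme $Z\subset\ul X\times\ul Y_q$, finite and surjective over $\ul X$, whose normalization $Z^N$ maps to $Y_q$ when it is given the log structure pulled back from $X$. The scheme $Z^N$ is local, so $\ol\cM(Z^N)=\ol\cM(X)$. Hence $Z$ determines an element $m\in\ol\cM(X)^n$.

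Fix a lift of each $m$ to $\cM(X)^n$. Dividing the first $n$ coordinates by this lift identifies the correspondences of class $m$ with the elementary finite correspondences from $\ul X$ to $\Gm^{n(q+1)}$. This is compatible with the simplicial structure. The resulting simplicial scheme $\Gm^{n(\bullet+1)}$ is simplicially contractible, so the summand of class $m$ resolves $\Z$. Thus $\Z_{\ltr}(Y_\bullet)(X)$ resolves $\Z[\ol\cM(X)^n]$, which proves (3).

Finally, the functor $P\mapsto\Lambda^iP^{\gp}$ on finitely generated free commutative monoids vanishes at $0$. So it has a resolution by sums of the projective functors $\tilde\Z[P^n]$. We evaluate it on $\ol\cM$, whose strict \'etale stalks are free, and tensor it with a resolution of $\Gamma$ by permutation modules.
\end{proof}

\subsection{Full faithfulness}
A \emph{model} of a complex $E$ of sheaves on $\Sm$ is a map $\omega^\sharp E\to E'$ in $\cD(\Shv^{\log})$, with $E'$ local and with cone in $\cT$. No transfers are required. By Lemma \ref{lem:T}(2), models are unique and functorial, and the complexes which have a model form a triangulated subcategory $\cL$. Its $\Zp$-linear objects are closed under direct sums, hence under retracts. It is also stable under Weil restriction along finite separable extensions of the base field.

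\begin{prop}\label{prop:model}
For every $E\in\cD(\RSC)$, the complex $\gamma_*E$ has a model. A model is given by
\begin{enumerate}
\item $\omega^\sharp E$, if $E$ is an iterated extension of copies of $\Ga$;
\item $R\omega^*E$, if $E=G\otimes\Q$ with $G$ \'etale or semi-abelian, or if $E\otimes\Zp=0$;
\item $\cM^{\gp}\otimes\Zp$, if $E=\Gm\otimes\Zp$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The sheaf $\omega^\sharp\Ga=\cO$ is local.

(2) In these cases $E$ is $\A^1$-local, so $R\omega^*E$ is local. It is the sheafification of $X\mapsto Rj_*E$, where $j\colon X^\circ\to\ul X$. In the rational case we reduce, by a finite separable extension, to $G=\Z$, $\Gm$ or an abelian variety. The cone of $E\to Rj_*E$ is then $\ol\cM^{\gp}\otimes\Q$ for $\Gm$, and zero otherwise.

If $E\otimes\Zp=0$, then $E$ lies in the localizing subcategory generated by the finite Galois modules $\Gamma$ of order prime to $p$. The functor $Rj_*$ has finite cohomological dimension and commutes with direct sums, so we may assume $E=\Gamma$. By purity, the cone has the cohomology sheaves $\Lambda^i\ol\cM^{\gp}\otimes\Gamma(-i)$ for $i\ge1$. It is the colimit of its truncations, so it lies in $\cT$.

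(3) The cone is $\ol\cM^{\gp}\otimes\Zp\in\cT$. By (2), it is enough to see that $\cM^{\gp}/p$ is local when $p>0$. The sequence \eqref{eq:cartier} holds on regular $\mathbb F_p$-schemes, with absolute differentials. By taking residues we get an exact sequence of strict \'etale sheaves
\[
0\to\cM^{\gp}/p\to\Omega^1_{/\mathbb F_p}(\log)\xrightarrow{1-C^{-1}}\Omega^1_{/\mathbb F_p}(\log)/d\cO\to0 .
\]
Here $d\cO$ is the cokernel of the Frobenius of $\cO$, and $\Omega^1_{/\mathbb F_p}(\log)$ is an extension of $\Omega^1_{/k}(\log)$ by $\cO\otimes_k\Omega^1_{k/\mathbb F_p}$. All these sheaves are local.

For general $E$ we use \eqref{eq:fracture}. By (2), it remains to show that $G\otimes\Zp\in\cL$ for $G\in\cG$. For a finite Galois extension $k'/k$, the group $G$ has a left \v Cech resolution by finite sums of copies of $\Res_{k'/k}G_{k'}$. So we are free to enlarge $k$ in this way. By Lemma \ref{lem:dev}(1), together with (1) and (3), we reduce to $G=\Z$ or an abelian variety. Then $G\otimes\Q\in\cL$ by (2). If $p>0$, the cone of $G\otimes\Zp\to G\otimes\Q$ is the colimit of the complexes $G\otimes^L\Z/p^n$. These are $\Z/p^n$ or $G[p^n][1]$, and after enlarging $k$ they are extensions of shifts of closed subgroups of $\Ga$ and of $\mu_p$. So they lie in $\cL$.
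\end{proof}

\begin{prop}\label{prop:unit}
For $E\in\cD(\RSC)$, the complex $\gamma_*\iota E$ is the model of $\gamma_*E$, and the unit $E\to\omega_\sharp\iota E$ is an equivalence.
\end{prop}

\begin{proof}
Take a triangle $T\to\gamma_*\omega^\sharp E\to E'$ with $T\in\cT$ and $E'$ local. Let $E''$ be the cone of the adjoint map $L\gamma^*T\to\omega^\sharp E$. By Lemma \ref{lem:T}(3) we have $\gamma_*E''\simeq E'$, so $E''$ is local. By Lemma \ref{lem:T}(2) we have $L_{\bcube}L\gamma^*T=0$, so $E''\simeq\iota E$. The last assertion follows from Lemma \ref{lem:T}(1).
\end{proof}

\subsection{The motive of a curve}
For a smooth projective curve $C$, put $\mathcal P(C)=\cone(\cK_C\to\Ztr(C))$. Its cohomology sheaves are $\Res_{\cO(C)/k}\Gm$ and $\Pic_{C/k}$, so it lies in $\cD(\RSC)$. If $C$ is geometrically connected over $k'$ and has a $k'$-point, then rigidification at that point gives
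\begin{equation}\label{eq:P}
\mathcal P(C)\simeq\Res_{k'/k}\bigl(\Z\oplus\mathrm{Jac}(C)\oplus\Gm[1]\bigr).
\end{equation}
Under resolution of singularities, the next result follows from \cite[\S8.2]{BPO}. See also \cite{Merici} for the first homotopy sheaves of $M(\PP^1)$.

\begin{prop}\label{prop:MC}
The map $M(C)\to\iota\mathcal P(C)$ is an equivalence.
\end{prop}

\begin{proof}
Let $E$ be a local complex with log transfers, and let $N$ be the derived direct image of $\omega_\sharp E$ on the Nisnevich site. We must show that $\RHom_{\tr}(\cK_C,N)=0$. The complex $N$ is the limit of its truncations. By Proposition \ref{prop:K}, it is enough to show that its cohomology sheaves $\mathcal H^q$ satisfy (D).

We use \cite[Corollary 5.1.11, Theorem 6.2.5]{CTHK}: the Cousin complexes of a cohomology theory with supports are exact on the local rings of smooth schemes, provided that the theory has \'etale excision, has transfers along finite extensions of $k$, and satisfies the following condition. For $F\subset Y$ closed, the restriction from $\PP^1_Y$ to $\A^1_Y$, with supports over $F$, is the pullback of the restriction to $\infty\times Y$.

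This condition holds for $N$. The restriction factors through $\bcube\times Y$, so it is the pullback of the restriction to $0\times Y$. The restrictions to $0$ and $\infty$ agree, since both factor through $(\PP^1,1)\times Y$. So on each small Nisnevich site, $\mathcal H^q$ has a resolution whose $j$-th term is a sum of direct images from points of codimension $j$. These terms are acyclic, also with supports, and (D) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $E_1,E_2\in\cD(\RSC)$, adjunction, Proposition \ref{prop:unit} and Theorem \ref{thm:RS} give
\[
\Map(\iota E_1,\iota E_2)\simeq\Map_{\cD(\Shv^{\tr})}(E_1,\omega_\sharp\iota E_2)\simeq\Map_{\cD(\Shv^{\tr})}(E_1,E_2)\simeq\Map_{\cD(\RSC)}(E_1,E_2).
\]
By \v Cech resolutions, Lemma \ref{lem:dev}(1) and \eqref{eq:P}, the category $\cD(\RSC)$ is generated as a localizing subcategory by $\Ga$ and the complexes $\mathcal P(C)$. Since $\iota$ preserves colimits, Proposition \ref{prop:MC} completes the proof of (1).

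An exact accessible functor between presentable stable $\infty$-categories has a pro-left adjoint (see \cite[Remark 2.2]{Hoyois}). The description of $\LAlb\circ\iota$ is equivalent to full faithfulness. The formula for $M(Y)$ follows from $\omega_\sharp\iota E\simeq E$. This proves (2).

The functor of \cite{BMS} is induced by Saito's functor $\mathcal Log$, which is exact, preserves colimits and satisfies $\omega_\sharp\mathcal Log=\mathrm{id}$. By adjunction it receives a natural map from the rationalization of $\iota$. We have $\mathcal Log(\Ga)=\cO$, and $\mathcal Log(G\otimes\Q)=R\omega^*(G\otimes\Q)$ for $G$ \'etale or semi-abelian \cite[\S2]{BMS}. By Propositions \ref{prop:model} and \ref{prop:unit}, the map is an equivalence on these generators. This proves (3).
\end{proof}

\section{Some computations}\label{sec:comp}

In this section $k$ is algebraically closed, and we prove Theorem \ref{thm:comp}.

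\begin{lemma}\label{lem:compact}
The functor $\cD^b(\cC)\to\cD(\RSC)$ is fully faithful, and its image consists of compact objects. We have $\RHom_{\tr}(G,\Q)=0$ for $G\in\cC$.
\end{lemma}

\begin{proof}
Compactness follows from Lemma \ref{lem:efface} and Theorem \ref{thm:RS}. For full faithfulness, let $G$ and $H$ be smooth algebraic groups and $\xi\in\Ext^i_{\tr}(G,H)$ with $i>0$. It is enough to kill $\xi$ by a smooth surjection from an algebraic group. It is killed by an epimorphism $G'\to G$ in $\cG$, and $G'^0\to G^0$ is a smooth surjection.

The group $\pi_0(G)$ is generated by the images of finitely many maps $\Z/n\to G$. Now $\Ext^i_{\tr}(\Z/n,H)$ is $H(k)/n$ for $i=1$ and zero for $i>1$. Choose $m$ such that $mH(k)$ is divisible. Then pullback along $\Z/nm\to\Z/n$ kills this group. So the product of $G'^0$ and of these cyclic groups has the required property.

Finally, $\Hom(-,\Q)$ is exact on $\cG$ and vanishes on algebraic groups. The last assertion thus follows from Lemma \ref{lem:efface}(1).
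\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
A point of $X^\circ$ gives a splitting $M(X)=\Z\oplus\tilde M$. Let $\tilde J\in\Pro\cD^b(\cC)$ pro-represent the restriction of $\Map(\tilde M,\iota(-))$ to $\cD^b(\cC)$. We obtain a natural map
\[
\RHom(\tilde J,E)\to\RHom(\tilde M,\iota E),\qquad E\in\cD(\RSC).
\]
Both sides commute with colimits, by Lemma \ref{lem:compact} and because $X$ has finite cohomological dimension. The map is an equivalence on $\cD^b(\cC)$, and both sides vanish for $E=\Q$. These objects generate $\cD(\RSC)$, so $\LAlb\tilde M=\tilde J$.

Propositions \ref{prop:model} and \ref{prop:unit} describe the coefficients that we need. We have $H^i(X,\iota CW)=H^i(\ul X,CW)$. For an abelian variety $A$ we have $R\Gamma(X,\iota A\otimes\Q)=A(X^\circ)\otimes\Q$. For $\Gm$, the groups $H^i(X,\iota\Gm)$ become $H^i_\et(X^\circ,\Gm)$ after inverting the exponential characteristic, and $H^i_\et(\ul X,\cM^{\gp})$ after tensoring with $\Zp$. Hence $H^1(X,\iota\Gm)=\Pic(X^\circ)$, and for $i\ge2$ we get the torsion group in the statement.

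These complexes have no cohomology in negative degrees. The same is then true for closed subgroups of $\Ga$ and $\Gm$, for abelian varieties (which are extensions of $A\otimes\Q$ by $\colim A[n]$), and so for all of $\cC$. Thus $H_i=0$ for $i<0$.

By Poincar\'e reducibility, $\Hom(-,A)\otimes\Q$ is exact on $\cC$. A pro-algebraic group is affine exactly when these functors vanish on it for all $A$. Since
\[
\Hom(H_i,A)\otimes\Q=\Hom(\tilde M,\iota A\otimes\Q[i]),
\]
the group $H_i$ is affine for $i\ge1$. The Albanese map $\ul X\to A_X$ induces a map $H_0\to A_X$ which is an isomorphism on all $\Hom(-,A)\otimes\Q$. It is therefore surjective with affine kernel.

Finally, let $I$ be $\Gm$ or $CW$. Then $\Ext^a_\cC(G,I)=0$ if $G$ is affine and $a\ge1$, or if $G$ is an abelian variety and $a\ge2$ \cite[Chapter II]{Oort}, \cite[V.1]{DG}. Consider the spectral sequence
\[
E_2^{ab}=\Ext^a_\cC(H_b,I)\Longrightarrow\Hom(\tilde M,\iota I[a+b]).
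\]
The only term with $a>0$ which can be nonzero is $E_2^{10}$, and it is a quotient of $\Ext^1_\cC(A_X,I)$. So $\Hom(H_i,I)=H^i(X,\iota I)$ for $i\ge2$, and $\Hom(H_1,I)$ is the cokernel of $\Ext^1_\cC(A_X,I)\to H^1(X,\iota I)$. As $\Ext^1_\cC(A_X,\Gm)=\Pic^0(A_X)$, this gives the stated formulas.
\end{proof}

\begin{thebibliography}{CTHK97}

\bibitem[ABV09]{ABV} J.~Ayoub and L.~Barbieri-Viale, \emph{1-motivic sheaves and the Albanese functor}, J. Pure Appl. Algebra \textbf{213} (2009), 809--839.

\bibitem[AHI25]{AHI} T.~Annala, M.~Hoyois and R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, J. Amer. Math. Soc. \textbf{38} (2025), 243--289.

\bibitem[AHPL16]{AHPL} G.~Ancona, A.~Huber and S.~Pepin Lehalleur, \emph{On the relative motive of a commutative group scheme}, Algebr. Geom. \textbf{3} (2016), 150--178.

\bibitem[Art69]{Artin} M.~Artin, \emph{Algebraization of formal moduli I}, Global Analysis, Univ. Tokyo Press, 1969, 21--71.

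\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[BMS21]{BMS} F.~Binda, A.~Merici and S.~Saito, \emph{Derived log Albanese sheaves}, arXiv:2107.00984.

\bibitem[BP\O22]{BPO} F.~Binda, D.~Park and P.~A.~\O stv\ae r, \emph{Triangulated categories of logarithmic motives over a field}, Ast\'erisque \textbf{433} (2022).

\bibitem[Bre69]{Breen1} L.~Breen, \emph{On a nontrivial higher extension of representable abelian sheaves}, Bull. Amer. Math. Soc. \textbf{75} (1969), 1249--1253.

\bibitem[Bre78]{Breen2} L.~Breen, \emph{Extensions du groupe additif}, Publ. Math. IH\'ES \textbf{48} (1978), 39--125.

\bibitem[BVK16]{BVK} L.~Barbieri-Viale and B.~Kahn, \emph{On the derived category of 1-motives}, Ast\'erisque \textbf{381} (2016).

\bibitem[CGP15]{CGP} B.~Conrad, O.~Gabber and G.~Prasad, \emph{Pseudo-reductive groups}, second ed., Cambridge Univ. Press, 2015.

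\bibitem[Che26]{Chen} X.~Chen, \emph{Logarithmic Suslin rigidity and comparisons of logarithmic motives}, arXiv:2611.39983.

\bibitem[CS19]{CS} D.~Clausen and P.~Scholze, \emph{Lectures on condensed mathematics}, lecture notes, Bonn, 2019.

\bibitem[CTHK97]{CTHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler and B.~Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. \textbf{16} (1997), 31--94.

\bibitem[DG70]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson and North-Holland, 1970.

\bibitem[Gai13]{Gai} D.~Gaitsgory, \emph{Contractibility of the space of rational maps}, Invent. Math. \textbf{191} (2013), 91--196.

\bibitem[GS01]{GS} \emph{Correspondance Grothendieck--Serre}, Documents Math\'ematiques 2, Soc. Math. France, 2001, letter of August 9, 1960.

\bibitem[Hoy18]{Hoyois} M.~Hoyois, \emph{Higher Galois theory}, J. Pure Appl. Algebra \textbf{222} (2018), 1859--1877.

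\bibitem[Ill79]{Ill} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 501--661.

\bibitem[Lec53]{Lech} C.~Lech, \emph{A note on recurring series}, Ark. Mat. \textbf{2} (1953), 417--421.

\bibitem[Mer25]{Merici} A.~Merici, \emph{Some computations in the heart of the homotopy t-structure on logarithmic motives}, arXiv:2512.05051.

\bibitem[MVW06]{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Amer. Math. Soc., 2006.

\bibitem[Oor66]{Oort} F.~Oort, \emph{Commutative group schemes}, Lecture Notes in Math. 15, Springer, 1966.

\bibitem[Org04]{Org} F.~Orgogozo, \emph{Isomotifs de dimension inf\'erieure ou \'egale \`a un}, Manuscripta Math. \textbf{115} (2004), 339--360.

\bibitem[Ser75]{Serre} J.-P.~Serre, \emph{Groupes alg\'ebriques et corps de classes}, Hermann, 1975.

\bibitem[SS03]{SS} M.~Spie\ss{} and T.~Szamuely, \emph{On the Albanese map for smooth quasi-projective varieties}, Math. Ann. \textbf{325} (2003), 1--17.

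\bibitem[SV00]{SV} A.~Suslin and V.~Voevodsky, \emph{Relative cycles and Chow sheaves}, Ann. of Math. Stud. \textbf{143} (2000), 10--86.

\bibitem[To\"e23]{Toen} B.~To\"en, \emph{Generalized local jacobians and commutative group stacks}, arXiv:2308.01670.

\end{thebibliography}

\end{document}
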